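\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{criterion}{Criterion}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{\textbf{Branching in every frame:\\ Nonintegrability of FRW-Scalar Cosmologies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the general solution of an FRW-scalar cosmology with any nonconstant polynomial or algebraic potential is infinitely branched in every frame, that is, for every finitely valued analytic choice of lapse and variables on phase space. The curvature and the fluid content are arbitrary. These models also have no meromorphic first integral and no general solution in closed form. The same holds for the Starobinsky potential and, outside a discrete set of slopes, for an exponential potential with curvature or a nonstiff fluid, although such models can pass the weak Painlev\'e test. In particular, the cases of the minimally coupled massive field left open by differential Galois theory are all nonintegrable.
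\end{abstract}

\section{Introduction}

Leach, Cotsakis and Miritzis \cite{LCM} applied the Painlev\'e test to a range of FRW-scalar cosmologies. The massive field failed the test, while models with an exponential potential and a fluid passed its weak form (see also \cite{IV}). Since the outcome depends on the variables and on the choice of time, they closed by asking in which frame, if any, a given model has the Painlev\'e Property. The Starobinsky model shows why the question matters: it failed the test in one formulation and was later declared integrable on passing it in another \cite{Pal}.

The strongest results known to us for the massive field are those of Maciejewski, Przybylska, Stachowiak and Szyd{\l}owski \cite{MPSS1,MPSS2}. They used the Morales--Ramis theory along the solution $\phi=0$ to exclude rational or meromorphic integrals for generic parameters. This left undecided infinite sequences of masses, such as $9-4m^2/\Lambda=(2n+1)^2$ in their units, as well as the flat model at zero energy and the charged field. In the positive direction, special integrable models are found in \cite{DGM,FSS,SS}.

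Here we show that for the massive field, and for much larger classes of potentials, no autonomous frame has the Painlev\'e Property, even if finite branching is allowed. We also exclude first integrals and closed forms. For algebraic potentials there are no exceptional parameters.

Several of the underlying ideas are known. Dense branching as a sign of nonintegrability is the basis of the poly-Painlev\'e test \cite{KC}. Holonomy is used to obstruct single-valuedness in the theory of semicomplete vector fields \cite{RR}, and its bearing on first integrals of planar equations is well understood \cite{IY,Casale}. The convergence of iterated commutators is due to Ghys \cite{Ghys}, following Zassenhaus. Our contribution is to compute the relevant holonomy for the Friedmann equations and to carry the obstruction to curved models with matter and to arbitrary frames.

In \S2 we state the theorem and reduce it to a criterion on two power series. We verify the criterion for algebraic potentials in \S3 and for plateau and exponential potentials in \S4. In \S5 we comment on the scope of the result.

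\section{Methodology of monodromy analysis}

\subsection{Equations and frames}

Put $8\pi G_N=1$, $\alpha=3\ln a$ and $x=\sqrt{3/2}\,\phi$. The field equations are
\begin{equation}
\dot\alpha^2=\dot x^2+E,\qquad \ddot x+\dot\alpha\dot x+\tfrac12E_x=0,\qquad \ddot\alpha=-\dot x^2+\tfrac12E_\alpha, \label{field}
\end{equation}
where
\begin{equation}
E(x,\alpha)=3V+\sum_i c_i(x)e^{-\gamma_i\alpha}. \label{E}
\end{equation}
The sum is finite, possibly empty, and the $\gamma_i$ are distinct positive numbers. Curvature is the term with $\gamma=2/3$ and $c=-9k$. A fluid with $p=(\gamma-1)\rho$ contributes $3\rho=ce^{-\gamma\alpha}$. We assume that $V$ and the $c_i$ are holomorphic in $x$ on a domain $D$ which contains a right half-plane.

With $s=-\dot x/\dot\alpha$ the constraint is $\dot\alpha^2(1-s^2)=E$, and (\ref{field}) gives
\begin{equation}
\frac{dx}{ds}=\frac{s}{(1-s^2)(s-G)},\qquad
\frac{d\alpha}{ds}=\frac{-1}{(1-s^2)(s-G)}, \label{sys}
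\end{equation}
where $G=(E_x-sE_\alpha)/2E$. This system is regular on the connected manifold
\[
M=\{(s,x,\alpha)\in\C\times D\times\C:\ s^2\ne1,\ E\ne0,\ s\ne G\}.
\]

A \emph{frame} consists of a proper closed analytic subset $Z\subset M$, a connected unbranched covering $\tilde M\to M\setminus Z$ of finite degree, and a holomorphic function $N$ without zeros on $\tilde M$. Its time is given by $d\tau=N\,ds$. Its dependent variables may be any holomorphic functions on $\tilde M$ of generic rank three. Proper time, conformal time and $\ln a$ define frames. So does every lapse which is algebraic in $a$, $\phi$, their velocities and exponentials of these. Essential singularities along $Z$ are allowed.

We call a model \emph{nonintegrable in every frame} if it has the following three properties.
\begin{enumerate}
\item[(a)] In each frame, for almost all initial data in some nonempty open set, continuation of the solution along closed paths in the $\tau$-plane produces infinitely many values, which accumulate at the initial value.
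\item[(b)] In no frame is there a nonconstant first integral which continues meromorphically along all paths in $\tilde M$ and whose determinations are related by affine maps $F\mapsto cF+c'$. In particular there is no meromorphic first integral.
\item[(c)] No local general solution $(x,\alpha)=\varphi(s;C_1,C_2)$, with $\partial\varphi/\partial C$ invertible, is differentially algebraic.
\end{enumerate}
Here \emph{differentially algebraic} means that the components and all their partial derivatives generate a field of finite transcendence degree over $\C$. By the chain rule this class is closed under composition and inversion. Thus (c) excludes all explicit, implicit and parametric formulae built from functions of one variable which satisfy algebraic differential equations. Because the values in (a) accumulate, infinite branching persists for every choice of dependent variables.

\begin{theorem}
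The model (\ref{field}) is nonintegrable in every frame in each of the following cases.
\begin{enumerate}
\item[I.] For some positive integer $d$, $V_x/V$ is a holomorphic function of $z=x^{-1/d}$ near $z=0$ which vanishes at $0$ but not identically. This includes every nonconstant algebraic potential.
\item[II.] $3V=v_0(1+v_1z+v_2z^2+\cdots)$ is a convergent series in $z=e^{-\nu x}$, where $\nu>0$ is not an even integer, $v_0v_1\ne0$ and $2v_2\ne(1-\nu^2)v_1^2$.
\item[III.] $V=V_0e^{-\lambda\phi}$ with $V_0\neq0$ and $\lambda>0$, the sum in (\ref{E}) is nonempty with nonzero constant coefficients, its least index $\gamma$ is less than $2$, and neither of the numbers $2(\gamma\pm\lambda\sqrt{2/3})/(2-\gamma)$ is an integer.
\end{enumerate}
In cases I and II the sum in (\ref{E}) is arbitrary.
\end{theorem}

\subsection{The limiting equation}

In each case we shall have, after a rescaling in case III,
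\begin{equation}
E=v(\xi)+\sum_ic_i(\xi)e^{-\gamma_i\alpha},\qquad \xi=x-\beta\alpha, \label{normal}
\end{equation}
with $\beta$ real and $\gamma_i>0$. Moreover $g=v'/2v$ will be holomorphic in $z$ and vanish at $z=0$, where $z=\xi^{-1/d}$ or $z=e^{-\nu\xi}$. We use $(\xi,\alpha)$ as coordinates. As $\operatorname{Re}\alpha\to+\infty$, $G$ tends to $(1+\beta s)g$, and we obtain the limiting equation
\begin{equation}
\frac{d\xi}{ds}=\frac{s+\beta}{(1-s^2)\bigl(s-(1+\beta s)g\bigr)}. \label{lim}
\end{equation}

Fix $s_0\in(0,1)$. Let $A$ be the clockwise circle about $1$, and $B$ the anticlockwise circle about $0$, both based at $s_0$. Written for $z$, equation (\ref{lim}) is regular near the solution $z=0$ along these loops. Continuation along a word $\Gamma$ in $A$ and $B$ therefore defines a germ $f_\Gamma(z)$ fixing $0$.

A germ $z+cz^{p+1}+\cdots$ with $c\ne0$ and $p\geq1$ is said to have \emph{order} $p$. Its nonzero powers have the same order. If $f$ and $\tilde f$ have orders $p$ and $\tilde p$, substitution gives
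\begin{equation}
f\circ\tilde f-\tilde f\circ f=(p-\tilde p)\,c\tilde c\,z^{p+\tilde p+1}+\cdots. \label{orders}
\end{equation}
Hence $[f,\tilde f]=f\tilde ff^{-1}\tilde f^{-1}$ has order $p+\tilde p$ when $p\ne\tilde p$.

\begin{criterion}
Suppose that for each $s_0$ there are two words $\Gamma_0,\Gamma_1$, in the commutator subgroup of the free group on $A$ and $B$, whose germs $f_0,f_1$ have different finite orders. Then the model is nonintegrable in every frame.
\end{criterion}

The rest of this section proves the Criterion.

\subsection{Iterated commutators}

For a positive integer $q$ consider the recursion
\begin{equation}
h_{j+2}=[h_{j+1}^q,h_j^q]. \label{rec}
\end{equation}
As a word in $h_0^{\pm1}$ and $h_1^{\pm1}$, $h_j$ has length at most $(4q)^j$. Applied to $f_0,f_1$, the recursion gives germs $f_j$ of distinct orders $p_j$, since $p_{j+2}=p_{j+1}+p_j$ by (\ref{orders}). None of them is the identity.

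Put $\eta=1/(192q^2)$ and $\epsilon_j=2^{-(3/2)^{j-1}}$, and let $\B_r$ denote concentric Euclidean balls of radius $r$. We need the following form of Ghys's lemma \cite{Ghys,LR}.

\begin{lemma}\label{ghys}
Let $h_0,h_1$ be injective holomorphic maps on $\B_r$ with $|h_i-\id|\le\eta r$. Then every word $h_j$ is defined on $\B_{r/2}$, its intermediate points lie in $\B_r$, and $|h_j-\id|\le\epsilon_jr$ on $\B_{r/2}$.
\end{lemma}

\begin{proof}
Let $h,\tilde h$ move the points of $\B_R$ by at most $\delta,\tilde\delta$, with $2q(\delta+\tilde\delta)\le\sigma$. By Cauchy's estimate and the contraction principle both inverses exist on $\B_{R-2\sigma}$. On that ball $P=h^q-\id$ and $\tilde P=\tilde h^q-\id$ have Lipschitz constants at most $q\delta/\sigma$ and $q\tilde\delta/\sigma$. The $4q$ steps of $[h^q,\tilde h^q]$, started at $y\in\B_{R-3\sigma}$, stay in $\B_{R-2\sigma}$. Writing $y=\tilde h^qh^qw$, we find
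\[
[h^q,\tilde h^q]y-y=\bigl(P(\tilde h^qw)-P(w)\bigr)-\bigl(\tilde P(h^qw)-\tilde P(w)\bigr),
\]
whose norm is at most $2q^2\delta\tilde\delta/\sigma$.

Now scale to $r=1$ and take $\sigma_j=2^{-j}/12$, $R_0=R_1=1$ and $R_{j+2}=R_{j+1}-3\sigma_j>1/2$. Let $\delta_j$ be the largest displacement of $h_j$ on $\B_{R_j}$, and put $e_j=48q^22^j\delta_j$. We have $e_0,e_1\le1/2$. If $e_j,e_{j+1}\le1/2$, then $2q(\delta_j+\delta_{j+1})\le\sigma_j$, and the estimate above gives $e_{j+2}\le e_je_{j+1}$. By induction $\delta_j\le e_j\le\epsilon_j$.
\end{proof}

Let $h_0,h_1$ now be the return maps of the full system (\ref{sys}) on the plane $s=s_0$, along $\Gamma_0$ and $\Gamma_1$. They are injective by uniqueness of solutions.

\begin{lemma}\label{ball}
There is a ball $\B_2$ in the plane $s=s_0$ on which $h_0,h_1$ are defined, satisfy $|h_i-\id|\le\eta$ and preserve a holomorphic area form $\Omega$. No $h_j$ preserves the coordinate $\xi$ on a nonempty open subset of $\B_{1/2}$.
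\end{lemma}

\begin{proof}
If $G$ is replaced by $0$, the return maps along $A$ and $B$ are translations, so those along $\Gamma_0,\Gamma_1$ are the identity. By continuous dependence there are $L,\varepsilon>0$ with the following property. If $|G|\le\varepsilon$ on the polydisc
\[
|s|\le2,\qquad|\xi-\xi_*|\le L,\qquad|\alpha-\alpha_*|\le L,
\]
then the solutions starting in the ball $\B_2$ about $(\xi_*,\alpha_*)$ stay in the polydisc along $\Gamma_0$ and $\Gamma_1$, and $|h_i-\id|\le\eta$. The limit of $G$ is bounded by $\varepsilon/2$ for all real $\xi_*$ greater than or equal to some $\xi_1$. With $\xi_*=\xi_1$, we therefore have $E\ne0$ and $|G|\le\varepsilon$ for all real $\alpha_*$ greater than or equal to some $\alpha_1$. We take the ball about $(\xi_1,\alpha_1)$.

The function $J=e^\alpha\bigl(E/(1-s^2)\bigr)^{1/2}$ satisfies
\[
\partial_s\bigl(J(s-G)\bigr)+\partial_x\frac{sJ}{1-s^2}-\partial_\alpha\frac{J}{1-s^2}=0
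\]
in the coordinates $(s,x,\alpha)$. Hence (\ref{sys}) transports the form $\Omega=J(s-G)\,dx\wedge d\alpha$ into itself. The square root returns to its initial branch, because $E\neq0$ on the polydisc and $\Gamma_0,\Gamma_1$ have winding number zero about $\pm1$.

Suppose that $h_j$ preserves $\xi$ on an open subset of $\B_{1/2}$. By Lemma~\ref{ghys}, this return map is holomorphic on the connected union of the balls of radius $1/2$ about $(\xi_1,\alpha_*)$, $\alpha_*\ge\alpha_1$. It therefore preserves $\xi$ on all of them. Letting $\alpha_*\to\infty$, we see that the corresponding return map of (\ref{lim}) is the identity near $\xi_1$. The same continuation, now along $\xi_*\ge\xi_1$, gives $f_j=\id$, which is false.
\end{proof}

The solutions which define the $h_j$ may meet the singular set of a frame, or return on another sheet. Both difficulties can be avoided, because the displacements shrink much faster than the words grow.

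\begin{lemma}\label{frame}
Given a frame of degree $n$, put $q=n!$. For a suitable $s_0$ there are an index $l$ and a ball $U$, of radius $r$ say, with the following properties. The doubled ball $2U$ lies in $\B_{1/2}\setminus Z$. The solutions defining $h_l$ and $h_{l+1}$ on $2U$ avoid $Z$, and their lifts to $\tilde M$ return on the sheet on which they began. Both maps move points by at most $\eta r/2$.
\end{lemma}

\begin{proof}
Only countably many planes $s=\mathrm{const}$ have an open piece in $Z$. Choose $s_0$ so that $A$ and $B$ avoid these values. Let $S$ be the set of points of $\overline{\B}_1$ whose solution along $\Gamma_0$ or $\Gamma_1$ meets $Z$. For each value of the real parameter along the loop, meeting $Z$ defines a proper complex analytic set of initial points. So $S$ is the projection of a compact semianalytic set of real dimension at most three. By the uniformisation theorem \cite[Theorem 0.1]{BM}, $S$ is a real-analytic image of a compact manifold of dimension at most three. Its $\rho$-neighbourhood in $\C^2$ therefore has volume $O(\rho)$.

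The words $h_j$ and $h_{j+1}$ have $O((4q)^j)$ intermediate maps, counting the identity. Each is injective, sends $\B_{1/2}$ into $\B_1$, and preserves the measure $|\Omega|^2$, which is comparable to volume. By Cauchy's estimate each has Lipschitz constant at most $4$ on $\B_{1/4}$.

Put $\rho=(8q)^{-j}$. The points of $\B_{1/8}$ which some intermediate map sends within $4\rho$ of $S$ have total volume $O(2^{-j})$. For large $j$ we can choose a point of $\B_{1/8}$ outside this set. Let $U'$ be the ball of radius $\rho$ about it. No intermediate image of $U'$ meets $S$. Hence the solutions defining $h_j$ and $h_{j+1}$ on $U'$ avoid $Z$.

We take $j$ so large that also $\epsilon_j\le\eta\rho/16$. Then $h_j$ and $h_{j+1}$ send $\frac12U'$ into $U'$, and each induces a permutation of the $n$ sheets over $U'$. The $q$th powers of these permutations are trivial. By Lemma~\ref{ghys} applied to $\frac12U'$, the maps $h_{j+2}$ and $h_{j+3}$ are realised on $\frac14U'$ by solutions which avoid $Z$ and preserve every sheet. Take $l=j+2$ and $U=\frac18U'$.
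\end{proof}

\subsection{Branching, integrals and closed forms}

For (a) and (b) we fix a frame, identify $2U$ with one of its lifts, and renumber the sequence so that $l=0$.

\medskip\noindent\emph{Proof of (a).}
Let $T_j(y)=\int N\,ds$ be the time elapsed along the solution from $y$ to $h_j(y)$. The functions $T_0,T_1$ are holomorphic and bounded on $U$. For small $\varepsilon>0$ the maps
\[
\hat h_i(y,\theta)=\bigl(h_i(y),\ \theta+\varepsilon T_i(y)\bigr),\qquad i=0,1,
\]
satisfy the hypothesis of Lemma~\ref{ghys} on a ball of radius $r$ in $\C^3$. Elapsed times add under composition, so (\ref{rec}) produces $\hat h_j=(h_j,\theta+\varepsilon T_j)$. Hence $h_j\to\id$ and $T_j\to0$ uniformly on $\frac12U$.

By Lemma~\ref{ball}, for $y\in\frac12U$ outside a countable union of proper analytic sets, every $h_j(y)$ differs from $y$ in its $\xi$-coordinate. Let $\Phi_\tau$ be the local flow of the frame, and for large $j$ put
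\[
y_j=\Phi_{-T_j(y)}\bigl(h_j(y)\bigr).
\]
The total time elapsed from $y$ to $y_j$ is zero. Since $\tau$ is a local coordinate along solutions in $\tilde M$, the value $y_j$ is reached by continuation along a closed path in the $\tau$-plane.

Clearly $y_j\to y$. The plane $s=s_0$ is transverse to the flow, so the map $(\tau,y')\mapsto\Phi_\tau(y')$, with $y'$ in this plane, is injective near $(0,y)$. Thus $y_j\ne y$ for large $j$. The conclusion passes to the nearby initial points $\Phi_\tau(y)$, which fill almost all of an open set. \qed

\medskip\noindent\emph{Proof of (b).}
A determination of such an integral restricts to a nonconstant meromorphic function $F$ on $2U$. It is constant along solutions, so $F\circ h_0$ and $F\circ h_1$ are affine functions of $F$. Commutators of affine maps of $\C$ are translations, and translations commute. Hence $F\circ h_j=F$ on $\frac12U$ for $j\ge4$.

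Near a point where $F$ is regular and $dF\neq0$, a quadrature gives coordinates $(F,K)$ with $\Omega=dF\wedge dK$. For large $j$ the map $h_j$ is close to the identity and preserves both $F$ and $\Omega$. It therefore has the form $(F,K)\mapsto(F,K+\chi_j(F))$. Such maps commute, so $h_{j+2}=\id$ near the point. This contradicts Lemma~\ref{ball}. \qed

\medskip\noindent\emph{Proof of (c).}
Let $X(s,s';\xi,\alpha)$ be the $\xi$-coordinate at $s'$ of the solution through $(s,\xi,\alpha)$. Its derivatives with respect to $\xi$ are rational functions of the derivatives of $\varphi$ at $(s;C)$ and $(s';C)$. If $\varphi$ is differentially algebraic, there is consequently a nonzero polynomial $Q$, with constant coefficients, such that
\begin{equation}
Q\bigl(\partial_\xi(X-\xi),\dots,\partial_\xi^n(X-\xi)\bigr)=0. \label{Q}
\end{equation}
Since $M$ is connected, this identity extends to all initial points, with $s'$ near $s$. By continuation in $s'$ it holds for all return maps. On letting $\alpha\to+\infty$ we obtain it for every $f_\Gamma$.

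Apply it to $f_1^{t_1}\circ\cdots\circ f_n^{t_n}$ with $t\in\mathbb Z^n$. The Taylor coefficients of the iterates of a germ tangent to the identity are polynomials in the exponent. So $X-\xi$ is a series in $z$ whose coefficients are polynomials in $t$, and (\ref{Q}) holds identically in $t$. Write
\[
X-\xi=\sum_it_i\Delta_i(z)+\text{terms of higher degree in }t.
\]
The formal series $\Delta_i$ begins with $z^{p_i}$ if $z=e^{-\nu\xi}$, and with $z^{p_i-d}$ if $z=\xi^{-1/d}$. These exponents are distinct. They are positive because $X-\xi\to0$ as $z\to0$ for every commutator word.

The derivation $\partial_\xi$ is $-\nu z\partial_z$ or $-d^{-1}z^{d+1}\partial_z$. Hence the series $\partial_\xi\Delta_i$ are linearly independent over $\C$, and their Wronskian matrix $W=(\partial_\xi^j\Delta_i)_{j,i}$ is invertible over $\C((z))$. Let $Q_0$ be the nonzero homogeneous part of $Q$ of least degree. The terms of that degree in $t$ in (\ref{Q}) give $Q_0(Wt)=0$. Thus $Q_0=0$, a contradiction. \qed

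\medskip
This proves the Criterion. When the sum in (\ref{normal}) is absent, (\ref{lim}) is exact and is the usual planar reduction of the model. Properties (a)--(c) then hold for the planar system as well. Its frames and integrals pull back to $M$, the points $h_j(y)$ in (a) differ from $y$ in $\xi$, and the proof of (c) uses only $X$.

\section{Massive scalar field and algebraic potentials}

In case I we have $\beta=0$, $v=3V$ and $g=g_0z^l+\cdots$, with $g_0\ne0$ and $l\ge1$. Every nonconstant algebraic potential is of this type, by its Puiseux expansion at infinity. The limiting equation is
\begin{equation}
\frac{d\xi}{ds}=\frac1{1-s^2}+\frac{g}{(1-s^2)(s-g)}.
\end{equation}
For large $\xi$, the change in $\xi$ along either loop is bounded, so $z$ changes by a factor $1+o(1)$. Taking residues, we obtain
\begin{align}
A:&\quad \xi\mapsto\xi+i\pi+o(1),\nonumber\\
B:&\quad \xi\mapsto\xi+2\pi i\,g_0z^l\,(1+o(1)).
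\end{align}
Since $z=\xi^{-1/d}$, the germs $f_A$ and $f_B$ have orders $d$ and $d+l$. By (\ref{orders}), $f_0=[f_A,f_B]$ and $f_1=[f_A,f_0]$ have orders $2d+l$ and $3d+l$. The Criterion applies, and case I is proved. For $V=\frac12m^2\phi^2$ we have simply $g=1/x$, and the two orders are $3$ and $4$.

The Hamiltonian studied in \cite{MPSS1,MPSS2} is
\begin{equation}
\mathcal H=\frac12\Bigl(\frac{p_\phi^2}{a^2}-p_a^2\Bigr)-ka^2+\Lambda a^4+m^2\phi^2a^4+\frac{\omega^2}{a^2\phi^2}. \label{ham}
\end{equation}
After a constant rescaling of $\phi$, each of its energy levels is a system (\ref{field}). The energy gives a term with $\gamma=4/3$, and the charge $\omega$ gives a term with $\gamma=2$ and $c\propto x^{-2}$. Thus for $m\ne0$ there is no nonconstant meromorphic integral on any energy level, whatever the values of $k$, $\Lambda$ and $\omega$. For $m=0$ the Hamilton--Jacobi equation separates \cite{MPSS1}. We conclude that (\ref{ham}) is meromorphically integrable if and only if $m=0$.

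Liouvillian integrals are excluded too. Suppose that $V$ and the $c_i$ are rational functions, with $V$ nonconstant, and that the $\gamma_i$ are rational numbers. Then (\ref{sys}) is rational in $s$, $x$ and a root of $e^\alpha$. By the extension of Singer's theorem in \cite{ACPW}, a Liouvillian first integral of a rational vector field yields one-forms $\varpi\ne0$ and $\vartheta$, with coefficients in a finite algebraic extension of the rational functions, such that $\varpi$ annihilates the field, $d\varpi=\vartheta\wedge\varpi$ and $d\vartheta=0$. These forms are holomorphic on some $\tilde M$. The determinations of the first integral $\int e^{-\int\vartheta}\varpi$ are then affinely related, contrary to (b).

\section{Models with exponential terms in the potential}

Cases II and III rest on one calculation. Let $v=v_0(1+v_1z+v_2z^2+\cdots)$ with $z=e^{-\nu\xi}$, and put $\kappa=\beta\nu$. Then $g=-\nu u$, where
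\[
u=u_1z+u_2z^2+\cdots,\qquad u_1=\tfrac12v_1,\qquad u_2=v_2-\tfrac12v_1^2.
\]
Introduce
\[
w=\frac1s,\quad \ell=\kappa+\nu w,\quad \psi=(w-1)^{-(\kappa+\nu)/2}(w+1)^{-(\kappa-\nu)/2},\quad Y=\frac1{z\psi}.
\]
Equation (\ref{lim}) becomes $dz/z=-(1+\ell u)^{-1}d\psi/\psi$. Its linearisation shows that
\begin{equation}
\mu=f_A'(0)=e^{-i\pi(\kappa+\nu)}.
\end{equation}
For large $Y$ the equation reads
\[
dY=\Bigl(-u_1\ell\psi^{-2}+\frac{u_1^2\ell^2-u_2\ell}{Y}\,\psi^{-3}+O(Y^{-2})\Bigr)d\psi.
\]
Let $\Gamma$ be a loop on which $\psi$ is single-valued. The change in $Y$ along it is bounded, so the return map is $Y\mapsto Y+I_1+I_2/Y+O(Y^{-2})$. Integration by parts gives
\begin{equation}
I_1=-\frac{\nu v_1}{2}\oint_\Gamma\frac{dw}{\psi},\qquad
I_2=\frac\nu4\oint_\Gamma\bigl(v_1^2(1+\ell)-2v_2\bigr)\frac{dw}{\psi^2}. \label{I}
\end{equation}

We claim that the Criterion holds whenever $\mu\ne1$ and $I_1I_2\ne0$. Write $f=f_\Gamma=z+b_1z^2+b_2z^3+\cdots$. Since $1/f=1/z-b_1+(b_1^2-b_2)z+\cdots$, the numbers $b_1$ and $b_2-b_1^2$ are nonzero multiples of $I_1$ and $I_2$. For the conjugate $\tilde f=f_A^{-1}ff_A$ they are multiplied by $\mu$ and $\mu^2$ respectively. Substitution gives
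\begin{align*}
f\circ\tilde f-\tilde f\circ f&=\bigl(\tilde b_1(b_2-b_1^2)-b_1(\tilde b_2-\tilde b_1^2)\bigr)z^4+\cdots\\
&=\mu(1-\mu)\,b_1(b_2-b_1^2)\,z^4+\cdots.
\end{align*}
So $f_0=[f,\tilde f]$ has order $3$, and $f_1=[f,f_0]$ has order $4$. This proves the claim.

\subsection{The plateau case}

In case II we have $\kappa=0$, and $\mu\ne1$ because $\nu$ is not an even integer. Take $\Gamma=B$, which is a clockwise circle in $|w|>1$. There
\[
\psi^{-1}=1-\frac\nu w+\cdots,\qquad \psi^{-2}=1-\frac{2\nu}w+\frac{2\nu^2}{w^2}+\cdots,
\]
and (\ref{I}) gives
\begin{equation}
I_1=-i\pi\nu^2v_1,\qquad I_2=i\pi\nu^2\bigl((1-\nu^2)v_1^2-2v_2\bigr).
\end{equation}
Both are nonzero by hypothesis, and case II is proved.

The potentials $\tanh^{2n}(\nu x/2)$ have $2v_2=v_1^2$, so they are covered whenever $\nu$ is not an even integer. The Starobinsky potential is proportional to $(1-e^{-2x/3})^2$. It has $\nu=2/3$, $v_1=-2$ and $v_2=1$, so that $(1-\nu^2)v_1^2-2v_2=2/9$. The time element and scale factor of the $R+R^2$ theory differ from ours by the factor $e^{-x/3}$, so that formulation is one of our frames. We conclude that the Starobinsky model is nonintegrable for every $k$. The local expansions of \cite{Pal} do not continue to a finitely valued general solution.

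\subsection{The scalar-fluid case}

In case III put $b=2/(2-\gamma)$, $(x,\alpha)=b(\tilde x,\tilde\alpha)$ and $\tilde E=e^{\gamma\alpha}E$. Then $s-\tilde G=b(s-G)$, so (\ref{sys}) keeps its form. If $c$ is the coefficient belonging to $\gamma$, then
\[
\tilde E=c+3V_0e^{\kappa\tilde\alpha-\nu\tilde x}+\sum_{\gamma_i>\gamma}c_ie^{-b(\gamma_i-\gamma)\tilde\alpha},
\qquad\kappa=b\gamma,\quad\nu=b\lambda\sqrt{2/3}.
\]
This is (\ref{normal}) with $v_1=3V_0/c$ and $v_2=0$. The hypothesis is that $\kappa\pm\nu$ are not integers. In particular $\mu\ne1$.

Take for $\Gamma$ the Pochhammer double loop about $w=\pm1$. It is represented by a word in $A$ and $B$, since these generate the fundamental group of the $w$-plane punctured at $\pm1$. Up to a nonzero factor, Pochhammer's integral is
\[
\oint(w-1)^{\rho_1}(w+1)^{\rho_2}dw=(1-e^{2\pi i\rho_1})(1-e^{2\pi i\rho_2})\,\mathrm{Beta}(\rho_1+1,\rho_2+1).
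\]
It does not vanish when $\rho_1,\rho_2$ are real nonintegers with positive sum. The exponents of $\psi^{-1}$ and of $\psi^{-2}$ satisfy these conditions. Hence $I_1\ne0$ and $\oint\psi^{-2}dw\ne0$.

Finally, the identity $d\bigl((w^2-1)\psi^{-2}\bigr)=2\bigl((1+\kappa)w+\nu\bigr)\psi^{-2}dw$ reduces (\ref{I}) to
\begin{equation}
I_2=\frac{\nu v_1^2\bigl((1+\kappa)^2-\nu^2\bigr)}{4(1+\kappa)}\oint_\Gamma\frac{dw}{\psi^2}.
\end{equation}
This is nonzero because $\kappa\pm\nu\ne-1$. Case III, and with it the Theorem, is proved.

If $k\ne0$ and every fluid has index greater than $2/3$, the only condition is that $\lambda\sqrt{3/2}$ is not an integer. Some exceptions are unavoidable. For one fluid with $0<\gamma<2$ and $k=0$, the solvable classes B, C1 and C2 of \cite{DGM} have respectively $\kappa-\nu=0$, $\kappa-\nu=-1$, and one of $\kappa\pm\nu$ equal to $2$. All of them lie in the excluded set.

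\section{Comments and conclusions}

For the models of the Theorem, the autonomous frame sought in \cite{LCM} does not exist. The failure of the massive field found there is a property of the model itself. On the other hand, for all but a discrete set of slopes, the exponential models which pass the weak Painlev\'e test are also nonintegrable. That test describes one singularity at a time, and the branching in (a) comes from long paths in the time plane.

For polynomial potentials with curvature and radiation the result is sharp. If $3V=v_0$ is constant, then $p=a^3\dot x$ is conserved. In conformal time, $y=a^2$ satisfies
\[
y'^2=\tfrac49\bigl(v_0y^3-9ky^2+cy+p^2\bigr),\qquad x'=p/y.
\]
Thus $y$ is an elliptic function or a degeneration of one. For $p\ne0$ the poles of $x'$ are simple, with residues $\pm3/2$, so $e^{2x/3}$ is meromorphic as well. In this family a frame with the Painlev\'e Property exists if and only if $V$ is constant.

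The Theorem has limits. It concerns the general complex solution, so it does not exclude special exact solutions or integrals defined only on the real phase space. Frames are treated as autonomous systems, as are the models in \cite{LCM}. If a phase variable is used as the clock and then eliminated, (a) still holds, but it does not separate the fixed branch points of the resulting equation from the movable ones. Finally, we have not decided which of the parameter values excluded in cases II and III are integrable.

\end{document}
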